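\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[margin={2.8cm,3.2cm}]{geometry}

\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathscr H}\newcommand{\DD}{\mathfrak D}
\newcommand{\Jc}{\mathcal J}\newcommand{\Hc}{\mathcal H}\newcommand{\Xc}{\mathcal X}
\newcommand{\Nc}{\mathcal N}\newcommand{\Zc}{\mathcal Z}\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}\newcommand{\Sc}{\mathcal S}\newcommand{\Wc}{\mathcal W}
\newcommand{\Vc}{\mathcal V}
\newcommand{\bn}{\mathbf n}\newcommand{\bj}{\mathbf j}\newcommand{\bk}{\mathbf k}
\newcommand{\om}{\omega}\newcommand{\ep}{\epsilon}
\newcommand{\ps}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
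\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic stability for a Klein--Gordon equation with delta potentials]
{Asymptotic stability of standing waves for a nonlinear Klein--Gordon equation with delta potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nonlinear Klein--Gordon equation, standing waves, asymptotic stability, delta potential, Fermi golden rule}

\begin{abstract}
We study the one-dimensional focusing Klein--Gordon equation with two delta potentials, for any power $p\geq3$. We prove that, for almost every value of the coupling constants and of the frequency, a standing wave which meets the conditions for orbital stability is asymptotically stable. The wave need not be small, the perturbation is an arbitrary small element of the energy space, and no spectral hypothesis is made. The linearization can have two internal modes, whose first resonance with the continuous spectrum can be of arbitrarily high order. The main step is a proof of the Fermi golden rule at every order, obtained by continuing the defect analytically to a Dirichlet wall.
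\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the long-time behaviour of solutions of
\begin{equation}\label{nlkg}
u_{tt}-u_{xx}+m^2u+\gamma\delta u+i\alpha\delta u_t-f(u)=0,\qquad f(u)=|u|^{p-1}u,
\end{equation}
where $u:\R\times\R\to\C$, $m>0$, $\alpha,\gamma\in\R$, and $\delta$ is the Dirac mass at $x=0$. The singular terms describe a point defect. They amount to the jump condition
\begin{equation}\label{jump}
u'(0^+)-u'(0^-)=\gamma u(0)+i\alpha u_t(0).
\end{equation}
Motivated by a model of a superfluid Bose gas, Csobo, Genoud, Ohta and Royer \cite{CGOR} solved the Cauchy problem for \eqref{nlkg} and gave criteria for the orbital stability and instability of its standing waves. Orbital stability leaves open the fate of a perturbed wave. It might oscillate about the defect forever, or it might radiate its excess energy and settle down. We prove that it settles down, for every $p\geq3$ and almost all values of the other parameters.

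The main obstacle in such problems comes from internal modes, which are localized periodic solutions of the linearized equation. Following Sigal \cite{Sigal}, Buslaev and Perelman \cite{BP}, and Soffer and Weinstein \cite{SW}, one expects them to be damped by their first harmonics lying in the continuous spectrum. This requires certain coefficients to be non-zero, a condition known as the Fermi golden rule. It is generic when the nonlinearity may be varied \cite{BC}, but it is hard to check for a given equation. It has been checked at second order for nearly cubic Schr\"odinger equations by Martel \cite{Martel} and by Cuccagna and Maeda \cite{CM2}, and for some kinks, see \cite{KM,CLY}. At third and fourth order it is a hypothesis in \cite{CM3}.

For the Schr\"odinger equation with a delta potential, asymptotic stability is known for small solitons \cite{CM0}, and for mass-supercritical solitons with neither internal modes nor resonances \cite{MMS}. Klein--Gordon equations whose nonlinearity is concentrated at a point are studied in \cite{KK,CK}. We know of no earlier result on asymptotic stability for \eqref{nlkg} in the presence of a defect.

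We now recall what we need from \cite{CGOR}. Let $U=(u,v)=(u,u_t)$ and $\HH=H^1(\R)\times L^2(\R)$. We write $\ps{\cdot,\cdot}$ for the real $L^2$ pairing. The Cauchy problem is locally well posed in $\HH$, with continuous dependence on the data and the blow-up alternative. Let $\DD$ be the space of pairs in $(H^1(\R)\cap H^2(\R\setminus\{0\}))\times H^1(\R)$ satisfying \eqref{jump}. It is dense in $\HH$ and invariant, and it gives solutions in $C^1(\HH)$, called strong solutions. The energy and the charge
\begin{align*}
E(U)&=\int\Big(\frac{|v|^2+|u'|^2+m^2|u|^2}2-\frac{|u|^{p+1}}{p+1}\Big)+\frac\gamma2|u(0)|^2,&
Q(U)&=\Im\int u\bar v-\frac\alpha2|u(0)|^2
\end{align*}
are conserved, and \eqref{nlkg} reads
\[
\Jc\dot U=E'(U),\qquad \Jc(u,v)=(-i\alpha\delta u-v,u).
\]
The form $\Omega(U,Y)=\ps{\Jc U,Y}$ is antisymmetric, and $Q'(U)=-\Jc(iU)$.

Set $\kappa=\sqrt{m^2-\om^2}$ and $\beta=\gamma-\alpha\om$. If $|\beta|<2\kappa$ there is a standing wave $e^{i\om t}\Phi_\om$, where $\Phi_\om=(\phi_\om,i\om\phi_\om)$ and
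\begin{equation}\label{phi}
\phi_\om^{p-1}=\frac{p+1}2\kappa^2\sech^2y,\qquad y=\tau+\frac{p-1}2\kappa|x|,\qquad \tanh\tau=-\frac\beta{2\kappa}.
\end{equation}
Let $q(\om)=Q(\Phi_\om)$. Derivatives $q'$ and $\partial_\om\phi_\om$ are taken with $\alpha,\gamma$ fixed. By \cite[Section~4]{CGOR}, which relies on \cite{GSS}, the wave is orbitally stable when $(\alpha,\gamma,\om)$ belongs to the open set
\[
\Sc=\{(\alpha,\gamma,\om):\ |\om|<m,\ -2\kappa<\beta<0,\ q'(\om)>0\}.
\]

\begin{definition}\label{def-as}
The standing wave $e^{i\om_0t}\Phi_{\om_0}$ is \emph{asymptotically stable} if for every $\ep>0$ there is $\ep_0>0$ with the following property. If $\|U(0)-\Phi_{\om_0}\|_\HH<\ep_0$, the solution is global, and there are $\om_+\in(\om_0-\ep,\om_0+\ep)$ and a continuous real function $\theta$ such that, for every bounded interval $I$,
\[
\lim_{t\to+\infty}\big\|U(t)-e^{i\theta(t)}\Phi_{\om_+}\big\|_{H^1(I)\times L^2(I)}=0.
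\]
\end{definition}

The conservation laws rule out convergence on the whole line for general data. Our main result is the following.

\begin{theorem}\label{main}
Let $p\geq3$ and $m>0$. For Lebesgue-almost every $(\alpha,\gamma,\om_0)\in\Sc$, the standing wave $e^{i\om_0t}\Phi_{\om_0}$ is asymptotically stable.
\end{theorem}

The theorem includes the cubic equation and waves that are not small, and it needs no symmetry or decay of the perturbation. It follows from a criterion, Theorem~\ref{criterion}, whose hypotheses (H1)--(H3) we prove to hold almost everywhere. We do not locate the exceptional set. In particular, on a prescribed plane such as $\alpha=0$ we obtain only the criterion. The range $1<p<3$, where there can be more internal modes, is not treated.

In Section~\ref{spec.sec} we show that there is at most one odd and one even internal mode. We also show that embedded eigenvalues and threshold resonances are exceptional. (For the Schr\"odinger equation, embedded eigenvalues are excluded in \cite{CGP} by a different argument, based on positivity.) The odd mode is the oscillation of the soliton about the defect. Its frequency tends to $0$ with $\beta$, so the order at which it radiates is unbounded on $\Sc$.

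Section~\ref{fgr.sec} contains the main new argument. It was observed in \cite{CM2} that analyticity in a parameter should make the golden rule generic. The difficulty is to find, at every order, a point where the coefficient can be evaluated. The coupling $\alpha$ enters the relevant boundary value problems algebraically, and we use it to continue the coefficients to $\alpha=\infty$, $\om=0$. There the defect becomes a Dirichlet wall, the two modes merge and the system becomes scalar. As $\beta\to0$ the coefficients are then given by a recursion with positive terms. We also show that the limited smoothness of $f$, which restricts the order in \cite{CM3}, is harmless here.

Section~\ref{stab.sec} contains the nonlinear analysis. Its scheme is that of Cuccagna and Maeda \cite{CM1,CM2}: a refined profile, the virial estimate of Kowalczyk, Martel and Mu\~noz \cite{KMM}, a smoothing estimate for a cut-off of the solution, and a functional of the type used in \cite{KM}. The table below summarizes the resulting picture. All its entries except the one in italics are due to \cite{CGOR}.
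\[
\begin{array}{|c|c|c|}
\hline
&\beta<0&\beta>0\\ \hline
q'(\om)>0&\text{orbitally stable; \emph{asymptotically stable a.e.\ if $p\geq3$}}&\text{linearly unstable}\\ \hline
q'(\om)<0&\text{orbitally unstable}&\text{orbitally unstable}\\ \hline
\end{array}
\]

\section{Spectral analysis}\label{spec.sec}

From now on $p\geq3$ and $\beta<0$. By scaling we take $m=1$. Complex conjugation changes $(\alpha,\om)$ into $(-\alpha,-\om)$, so it suffices to prove Theorem~\ref{main} for $\om_0>0$. We use the analytic coordinates $(\alpha,\om,\tau)\in\R\times[0,1)\times(0,\infty)$, and we write
\[
\phi=\phi_\om,\qquad V=\phi^{p-1},\qquad \Lambda=1-\om,\qquad B=2\om+\alpha\delta,
\]
\[
L^+=-\partial_x^2+\kappa^2-pV+\beta\delta,\qquad L^-=-\partial_x^2+\kappa^2-V+\beta\delta.
\]
By \cite[Section~4.1]{CGOR}, $L^-\geq0$ with kernel spanned by $\phi$, while $L^+$ is invertible and has exactly one negative eigenvalue. Differentiation in $\om$ gives
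\begin{equation}\label{slope}
L^+\partial_\om\phi=B\phi,\qquad q'=-\|\phi\|_{L^2}^2-\ps{B\phi,\partial_\om\phi}.
\end{equation}

\begin{remark}
The function $(L^+)^{-1}\delta$ is a multiple of $\phi'(|x|)$. Hence, for fixed $(\om,\tau)$, the slope $q'$ is a quadratic polynomial in $\alpha$ with leading coefficient $|\beta|\phi(0)^2/\big((2p-2)(\kappa^2-\beta^2/4)\big)>0$. So for every $p$, every pair $(\om,\tau)$ occurs in $\Sc$.
\end{remark}

\subsection{Internal modes}

Write $u=e^{i\om t}(\phi+h)$. The function $h=w_+e^{i\nu t}+\bar w_-e^{-i\nu t}$ solves the linearized equation if $w=(w_+,w_-)$ satisfies $T(\nu)w=0$, where
\[
T(\nu)=-\partial_x^2+\diag(k_+^2,k_-^2)-VC+(\beta-\alpha\nu\sigma_3)\delta,
\]
\[
k_\pm^2=1-(\om\pm\nu)^2,\qquad C=\frac12\begin{pmatrix}p+1&p-1\\p-1&p+1\end{pmatrix},\qquad\sigma_3=\diag(1,-1).
\]
For real $\nu$ we take $k_\pm\in[0,\infty)\cup i[0,\infty)$. In the variables $(a,b)=(w_++w_-,w_+-w_-)/\sqrt2$,
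\begin{equation}\label{Tab}
T(\nu)=\begin{pmatrix}L^+-\nu^2&-\nu B\\-\nu B&L^--\nu^2\end{pmatrix}.
\end{equation}
Odd and even solutions correspond to solutions on $(0,\infty)$ with the respective boundary conditions
\begin{equation}\label{bc}
w(0)=0,\qquad\qquad 2w'(0)=(\beta-\alpha\nu\sigma_3)w(0).
\end{equation}
An \emph{internal mode} is a frequency $\mu\in(0,\Lambda)$ together with a non-zero real $\xi\in H^1$ such that $T(\mu)\xi=0$.

\begin{lemma}\label{modes}
Up to a scalar factor there is at most one odd internal mode $(\mu_1,\xi_1)$ and, if $q'>0$, at most one even internal mode $(\mu_2,\xi_2)$. They depend analytically on the parameters and satisfy
\begin{equation}\label{krein}
\ps{T'(\mu_l)\xi_l,\xi_l}<0.
\end{equation}
The odd mode does not depend on $\alpha$, and $\partial_\tau\mu_1>0$. The set $\mathcal O$ of pairs $(\om,\tau)$ for which it exists is connected and is preserved when $\tau$ decreases. Locally uniformly in $\om\in[0,1)$, the odd mode exists for small $\tau$, and $\mu_1\to0$ as $\tau\to0$.
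\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\ell=\frac{p+1}{p-1}\in(1,2]$. In the variable $y\in(\tau,\infty)$, and up to a positive factor, $L^\pm-\kappa^2$ is $-\partial_y^2-\ell(\ell\pm1)\sech^2y$. We have $\ell(\ell-1)\leq2$, and $\tanh y$ is a positive solution of $-g''=2g\sech^2y$. Therefore
\begin{equation}\label{Lminus}
L^-\geq\kappa^2\quad\text{on functions vanishing at }x=0.
\end{equation}
We now use the classical Darboux factorization, as in \cite{CGNT}. Let $S=\partial_y+\ell\tanh y$, with domain $H^1(\tau,\infty)$. On even or odd functions, the form of $L^+-\kappa^2$ is a positive multiple of
\[
\|Sa\|^2-\ell^2\|a\|^2+|a(\tau)|^2\tanh\tau.
\]
The operator $SS^*$ is $\ell^2-\partial_y^2-\ell(\ell-1)\sech^2y$ with the Dirichlet condition, so $SS^*\geq\ell^2$. Hence $S^*S\geq\ell^2$ on $(\ker S)^\perp$. In each parity, we thus have $L^+\geq\kappa^2$ on a subspace of codimension one.

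Let $0\leq\nu<\Lambda$. On pairs with $b(0)=0$ we have $T(\nu)\geq k_+^2+\diag(L^+-\kappa^2,L^--\kappa^2)$. So $T(\nu)$ has at most one odd and two even eigenvalues below $k_+^2>0$, which is the bottom of its essential spectrum.

\emph{Step 2.} Let $T(\nu)w=0$ with $0<\nu<\Lambda$ and $w\neq0$ real. By \eqref{Tab},
\begin{equation}\label{sig}
-\nu\ps{T'(\nu)w,w}=\ps{L^+a,a}+\ps{L^-b,b}+\nu^2(\|a\|^2+\|b\|^2).
\end{equation}
On odd functions $L^+$ is positive definite, because $-\phi'$ is a positive solution on $[0,\infty)$. So \eqref{sig} is positive if $w$ is odd.

Suppose that $w$ is even and $q'>0$. Testing the second line of \eqref{Tab} against $\phi$ gives $\ps{a,B\phi}=-\nu\ps{b,\phi}$. By \eqref{slope}, $\ps{L^+\partial_\om\phi,\partial_\om\phi}=-(q'+\|\phi\|^2)<0$. Since $L^+$ has only one negative direction, it is non-negative on the $L^+$-orthogonal complement of $\partial_\om\phi$. Hence
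\[
\ps{L^+a,a}\geq-\frac{\ps{a,B\phi}^2}{q'+\|\phi\|^2}\geq-\nu^2\|b\|^2.
\]
So \eqref{sig} is positive if $a\ne0$, and it is clearly positive if $a=0$.

\emph{Step 3.} By Step 2, the eigenvalues of $T(\nu)$ can cross $0$ only downwards as $\nu$ increases. The lowest even one is negative at $\nu=0$, so it stays negative. By Step 1, there remains one eigenvalue in each parity, and it vanishes at most once. Analyticity follows from \eqref{krein} and the implicit function theorem.

Increasing $\tau$ amounts to moving the Dirichlet endpoint to the right in a fixed potential. By Hadamard's formula, the derivative of the odd eigenvalue of $T(\mu_1)$ is then a positive multiple of $|\xi_1'(0)|^2>0$. With \eqref{krein}, this gives $\partial_\tau\mu_1>0$ and the persistence of the mode as $\tau$ decreases. Finally, testing \eqref{Tab} with $b=0$ bounds $\mu_1^2$ by the lowest odd eigenvalue of $L^+$. This eigenvalue tends to $0$ with $\tau$, since for $\tau=0$ it has the eigenfunction $\phi'$. The remaining claims follow.
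\end{proof}

We set $\mu=(\mu_1,\mu_2)$. If the mode $l$ is absent, the $l$-th entry of every multi-index and of every amplitude below is understood to be $0$.

\subsection{Embedded eigenvalues and resonances}

For $0<\nu\leq\Lambda$, the solutions of $T(\nu)w=0$ on $(0,\infty)$ that are bounded at infinity form a plane. Let $W(x)$ be a matrix whose columns are a basis of it. The first condition in \eqref{bc} has a solution in this plane if and only if $\det W(0)=0$. The second has one if and only if
\[
P:=\det\big(2W'(0)-(\beta-\alpha\nu\sigma_3)W(0)\big)=0.
\]
Here $P$ is a polynomial in $\alpha$ of degree at most two, and the coefficient of $\alpha^2$ is $-\nu^2\det W(0)$. For $\nu<\Lambda$, the matrix $W$ can locally be chosen analytic in $(\om,\tau,\nu)$.

\begin{lemma}\label{wall}
If $\om=0$ and $\nu=\mu_1(0,\tau)$, then $P$ is a non-zero constant.
\end{lemma}

\begin{proof}
For $x>0$ the system \eqref{Tab} decouples. Let $a$ and $b$ be the decaying solutions of $L^+a=\nu^2a$ and $L^-b=\nu^2b$. Up to a non-zero factor, $P$ is the value at $x=0$ of $(2a'-\beta a)(2b'-\beta b)-\alpha^2\nu^2ab$. By \eqref{Lminus} we have $b(0)\neq0$, so $a(0)=0\neq a'(0)$. Again by \eqref{Lminus}, $0$ is the only eigenvalue of $L^-$ below $\kappa^2$. Thus $2b'(0)\neq\beta b(0)$.
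\end{proof}

For $\nu\geq0$, let $J=(J_+,J_-)$ be the solution on $(0,\infty)$ given by the Volterra equation
\begin{equation}\label{jost}
J(x)=e^{-k_-x}(0,1)-\int_0^\infty\diag\Big(\frac{\sinh k_+s}{k_+},\frac{\sinh k_-s}{k_-}\Big)(VCJ)(x+s)\,ds.
\end{equation}
It is analytic in $(k_+^2,k_-)$ and in the parameters of $V$. It equals $e^{-k_-x}((0,1)+O(V))$, and this expansion can be differentiated. Let $\Lambda<\nu\leq1+\om$. Since $V$ decays exponentially, the system has a basis of solutions asymptotic to those with $V=0$. So the multiples of $J$ are the only solutions for which $w_+$, $w_+'$ and $w_-'+k_-w_-$ all tend to $0$ at $+\infty$.

Our first two hypotheses are the following.

\begin{itemize}
\item[(H1)] The equation $T(\Lambda)w=0$ has no non-zero bounded solution on $\R$. For $\Lambda<\nu\leq1+\om$, the function $J$ satisfies neither of the conditions \eqref{bc}.
\item[(H2)] $\bn\cdot\mu\notin\mathbb Q+\mathbb Q\om$ for every non-zero multi-index $\bn\in\mathbb Z^2$.
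\end{itemize}

\begin{proposition}\label{generic}
Conditions \textnormal{(H1)} and \textnormal{(H2)} hold almost everywhere in $\Sc\cap\{\om>0\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: condition \textnormal{(H2)}.} Since $\partial_\tau\mu_1>0$, we have $\mu_1\notin\mathbb Q+\mathbb Q\om$ for almost every $(\om,\tau)\in\mathcal O$. For $\nu\in(0,\Lambda)$ different from $\mu_1$, the polynomial $P$ has degree two. For $\nu=\mu_1$, it is non-zero for almost every $(\om,\tau)\in\mathcal O$, by Lemma~\ref{wall}, analyticity and connectedness. Hence:
\begin{equation}\label{twice}
\text{for almost every $(\om,\tau)$, the map $\alpha\mapsto\mu_2$ takes each value at most twice.}
\end{equation}
For such $(\om,\tau)$, only countably many $\alpha$ give $\mu_2\in\mathbb Q+\mathbb Q\om+\mathbb Q\mu_1$.

\emph{Step 2: the threshold $\nu=\Lambda$.} Fix $\om$. Then $\det W(0)$ is analytic in $\tau$, and it is non-zero for large $\tau$ by the asymptotics of the solutions. Off its discrete zero set there is no odd bounded solution, and $P$ vanishes for at most two values of $\alpha$.

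\emph{Step 3: the even condition.} If $J$ satisfies the second condition in \eqref{bc}, then $J(0)\neq0$. So $\alpha$ is determined by $(\om,\tau,\nu)$. Moreover, the function
\[
H(\om,\tau,\nu)=(J_+J_-)'(0)-\beta(J_+J_-)(0),
\]
which does not involve $\alpha$, vanishes. By \eqref{jost}, $J_+$ is asymptotic at infinity to a non-zero multiple of $Ve^{-k_-x}$. So $H/(J_+J_-)(0)\to-2k_--(p-3)\kappa$ as $\tau\to\infty$, and this limit is negative at $\nu=1$. For almost every $(\om,\tau)$, the analytic function $H(\om,\tau,\cdot)$ therefore has countably many zeros in $(\Lambda,1+\om)$. These zeros and $\nu=1+\om$ exclude countably many $\alpha$.

\emph{Step 4: the odd condition.} For $\nu=1+\om$ and fixed $\om$, the equation $J(0)=0$ excludes a discrete set of $\tau$. Let $\Lambda<\nu<1+\om$. We regard $J$ as a function of $y$, normalized at infinity. It solves
\[
J''=\diag(E_+,E_-)J-g,\qquad g=\ell(\ell-1)\sech^2y\;CJ,\qquad E_\pm=\frac{4k_\pm^2}{(p-1)^2\kappa^2},
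\]
with $E_+<0<E_-$. The sum and the difference of $E_\pm$ determine $\nu/\kappa$ and $\om/\kappa$, so $\om$ is a smooth function of $(E_+,E_-)$.

At a zero of $J$ with $y>0$ we have $J'\neq0$. So one component vanishes on an analytic graph $y=Y(E_+,E_-)$. If the other component does not vanish identically on this graph, its zeros form a null set of pairs $(E_+,E_-)$, which gives a null set of pairs $(\om,\tau)$. Countably many graphs cover all zeros. It thus suffices to show that $J$ cannot vanish along an arc $y=Y(E_+)>0$ with $E_-$ fixed.

Suppose that it does. We have $(\partial_{E_+}J'\cdot J-\partial_{E_+}J\cdot J')'=J_+^2$, and $\partial_{E_+}J=-J'\,dY/dE_+$ at $y=Y$. Therefore
\[
\frac{dY}{dE_+}=-|J'(Y)|^{-2}\int_Y^\infty J_+^2\leq0.
\]
By \eqref{jost}, each derivative of $J$ is $O(e^{-\sqrt{E_-}y})$ on $y\geq0$, and $J_->0$ for large $y$, uniformly in $E_+<0$. So, as $E_+$ decreases, $Y$ stays in a compact subset of $(0,\infty)$. At an endpoint of the arc we still have $J=0$ and $J'\neq0$, and the arc continues by analyticity. It therefore extends to $E_+=-\lambda^2\to-\infty$. Integrating by parts,
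\[
J_+(y)=-\int_0^\infty\frac{\sin\lambda s}\lambda\,g_+(y+s)\,ds=-\frac{g_+(y)}{\lambda^2}+\frac{g_+''(y)}{\lambda^4}+O(\lambda^{-6}),
\]
and likewise $J_+'=O(\lambda^{-2})$. At $y=Y$ we have $J=J''=g=0$, so $g_+''(Y)=O(\lambda^{-2})$. Since $(\sech^2)'(Y)$ stays away from $0$, this forces $J_-'(Y)\to0$. But $J_-$ converges in $C^1$ to the non-zero decaying solution of $j''=E_-j-\ell^2j\sech^2y$. That solution would have a double zero, which is absurd.
\end{proof}

\subsection{A smoothing estimate}

Fix a point of $\Sc$ with $\om>0$ satisfying (H1) and (H2). Let $\Hc=E''(\Phi_\om)+\om Q''$. For $\zeta\in\C$ we set
\[
\Xi_\nu(w,\zeta)=\big(\zeta w_++\bar\zeta\bar w_-,\ i(\om+\nu)\zeta w_++i(\om-\nu)\bar\zeta\bar w_-\big).
\]
If $T(\nu)w=0$, then
\begin{equation}\label{HXi}
\Hc\,\Xi_\nu(w,\zeta)=\Jc\,\Xi_\nu(w,i\nu\zeta).
\end{equation}
Let $\Xc$ be the real span of $i\Phi_\om$, $\partial_\om\Phi_\om$ and the vectors $\Xi_{\mu_l}(\xi_l,\zeta)$. We have $\Hc(i\Phi_\om)=0$ and $\Hc\partial_\om\Phi_\om=\Jc(i\Phi_\om)$, so $\Hc\Xc\subset\Jc\Xc$. Since $\Hc$ is symmetric, the parts of $\Xc$ with different frequencies are $\Omega$-orthogonal. For the same reason,
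\begin{equation}\label{orth}
\Omega(\Xc,\Xi_\nu(\Psi,\zeta))=0\quad\text{if $\nu>\Lambda$, $T(\nu)\Psi=0$ and $\Psi$ is bounded.}
\end{equation}
A direct computation gives
\[
\Omega(i\Phi_\om,\partial_\om\Phi_\om)=-q',\qquad
\Omega\big(\Xi_{\mu_l}(\xi_l,\zeta),\Xi_{\mu_l}(\xi_l,\zeta')\big)=-\Im(\zeta\bar\zeta')\ps{T'(\mu_l)\xi_l,\xi_l}.
\]
Thus $\Omega$ is non-degenerate on $\Xc$. Let $(X_j)$ be a basis of $\Xc$.

For $A\geq1$ define a weight $\varsigma$ by $\varsigma^{-2}=\ps x^{-2}+A^{-1}\mathbf 1_{|x|\leq2A}$. If $F=F^0+c\delta$, where $F^0$ is a function, we set $\|F\|_*^2=\|\varsigma F^0\|_{L^2}^2+|c|^2$. The total variation satisfies $\|F\|_{TV}\lesssim\|F\|_*$, uniformly in $A$.

\begin{proposition}\label{smoothing}
Let $Y\in C^1(\R,\HH)$ have compact support in $(t,x)$ and satisfy $\Jc\dot Y=\Hc Y+F$. Then, with a constant independent of $A$ and of the support,
\[
\int\|\ps x^{-3}Y_1\|_{L^2}^2\,dt\lesssim\int\Big(\|F\|_*^2+\sum_j\Omega(Y,X_j)^2\Big)dt.
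\]
\end{proposition}

\begin{proof}
Let $w=w(\nu)$ be the Fourier transform in time of $(Y_1,\bar Y_1)$. The second line of the equation gives $Y_2=(\partial_t+i\om)Y_1-F_2$. Eliminating $Y_2$, we find
\[
\|T(\nu)w\|_{TV}\lesssim\ps\nu d(\nu),\qquad d(\nu)=\|\hat F(\nu)\|_*+\|\hat F(-\nu)\|_*.
\]
Define complex linear functionals $\pi_{j,\nu}$ by $\Omega(\Xi_\nu(w,\zeta),X_j)=2\Re(\zeta\pi_{j,\nu}(w))$. The Fourier transform of $\Omega(Y,X_j)$ is $\pi_{j,\nu}(w)+O(d(\nu))$. By Plancherel's theorem, it suffices to show that
\begin{equation}\label{resolvent}
\|\ps x^{-2}w\|_{L^\infty}\lesssim\ps\nu^{-1}\|T(\nu)w\|_{TV}+\sum_j|\pi_{j,\nu}(w)|
\end{equation}
for all real $\nu$ and all compactly supported $w\in H^1$. Exchanging the components of $w$, we may assume $\nu\geq0$.

Let $g=T(\nu)w+VCw$. For $x>0$, and for any $k$ with $k^2=k_\pm^2$ and $\Re k\geq0$,
\begin{equation}\label{radiation}
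(w_\pm'+kw_\pm)(x)=\int_x^\infty e^{-k(s-x)}g_\pm(s)\,ds.
\end{equation}
There is a symmetric formula for $x<0$. When $k_\pm$ is imaginary, both signs of $k$ are allowed. For large $\nu$ this gives $\|w\|_\infty\lesssim\nu^{-1}(\|T(\nu)w\|_{TV}+\|w\|_\infty)$, and \eqref{resolvent} follows.

If \eqref{resolvent} fails for bounded $\nu$, there are $\nu_n\to\nu$ and $w_n$ for which the left side equals $1$ and the right side tends to $0$. By \eqref{radiation}, $|w_n|+|w_n'|\lesssim\ps x$. Along a subsequence, $\ps x^{-2}w_n$ converges uniformly to $\ps x^{-2}w$ with $w\neq0$. The limit satisfies $T(\nu)w=0$, $\pi_{j,\nu}(w)=0$, and \eqref{radiation} with $g=VCw$, which decays exponentially.

If $\nu>1+\om$, then $w$ and $w'$ tend to $0$ at infinity, so $w=0$. If $\Lambda<\nu\leq1+\om$, the even and odd parts of $w$ are multiples of $J$ on $x>0$. If $\nu=\Lambda$, then $w$ is bounded. In these two cases $w=0$ by (H1). If $\nu<\Lambda$, then $w$ decays exponentially, so $\Xi_\nu(w,\zeta)\in\Xc$ for all $\zeta$. These vectors are $\Omega$-orthogonal to $\Xc$, and again $w=0$. This contradiction proves \eqref{resolvent}.
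\end{proof}

\section{The Fermi golden rule}\label{fgr.sec}

In this section we construct an approximate solution carrying the internal modes. We then prove that its error terms radiate for almost all parameters.

\subsection{The refined profile}

A multi-index $\bn\in\N^2$ is \emph{subthreshold} if $\bn\cdot\mu<\Lambda$. It is \emph{minimal} if it is not subthreshold but every $\bn'<\bn$ is, for the componentwise order. Under (H2), a minimal index satisfies $|\bn|\geq2$ and $\Lambda<\bn\cdot\mu<2\Lambda$. For $z\in\C^2$ we set
\[
\Zc=\sum_{\bn\text{ minimal}}|z^\bn|.
\]
We look for
\[
\varphi=\sum_{\bj+\bk\text{ subthreshold}}\varphi_{\bj,\bk}(x)\,z^\bj\bar z^\bk,\qquad
D=\sum_li\lambda_l\,(z_l\partial_{z_l}-\bar z_l\partial_{\bar z_l}).
\]
Here the $\varphi_{\bj,\bk}$ are real, $\varphi_{0,0}=\phi$, and the $\lambda_l$ are real polynomials in $(|z_1|^2,|z_2|^2)$ with constant terms $\mu_l$. Put
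\[
\Phi[\om,z]=(\varphi,(i\om+D)\varphi),\qquad
R=\big((i\om+D)^2+i\alpha\delta(i\om+D)-\partial_x^2+1+\gamma\delta\big)\varphi-f(\varphi).
\]
With these definitions,
\begin{equation}\label{profile-eq}
E'(\Phi)-\Jc(i\om+D)\Phi=(R,0).
\end{equation}

The coefficients of the holomorphic monomials in $(\varphi,\bar\varphi)$ are $w_\bn=(\varphi_{\bn,0},\varphi_{0,\bn})$. We take $w_0=(\phi,\phi)$, $w_{(1,0)}=\xi_1$ and $w_{(0,1)}=\xi_2$. For $|\bn|\geq2$ we define
\begin{equation}\label{G}
G_\bn=\text{coefficient of $z^\bn$ in }(u_+u_-)^{\frac{p-1}2}(u_+,u_-),\qquad(u_+,u_-)=\sum_{\bn'<\bn}w_{\bn'}z^{\bn'}.
\end{equation}
The subthreshold coefficients will be determined by
\begin{equation}\label{rec}
T(\bn\cdot\mu)w_\bn=G_\bn.
\end{equation}
Both $w_\bn$ and $G_\bn$ have the parity of $n_1$.

\begin{proposition}\label{profile}
Let $(\alpha,\gamma,\om_0)\in\Sc$, with $\om_0>0$, satisfy \textnormal{(H2)}. There is $\rho>0$ such that, for $\om$ near $\om_0$ and $z$ small, $\varphi$ and $\lambda$ can be chosen as follows. The map $(\om,z)\mapsto e^{2\rho|x|}\Phi[\om,z]\in\HH$ is smooth, $\lambda$ is smooth, and
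\begin{equation}\label{R}
R=\sum_{\bj+\bk\text{ minimal}}R_{\bj,\bk}\,z^\bj\bar z^\bk+O(|z|^{1/2}\Zc)
\end{equation}
in the space $e^{-2\rho|x|}L^2+\C\delta$. The $R_{\bj,\bk}$ are real and smooth in $\om$, and $(R_{\bn,0},R_{0,\bn})=-G_\bn$.
\end{proposition}

\begin{proof}
\emph{Step 1: the coefficients.} Let $K=\kappa/\Lambda$. By strict concavity,
\begin{equation}\label{concave}
k_-(\nu)\geq k_+(\nu)>\kappa-K\nu\qquad(0<\nu<\Lambda).
\end{equation}
Write $H^s_r=e^{-r|x|}H^s$. For $|\nu|<\Lambda$ and $0<r<k_+(|\nu|)$, the operator $T(\nu):H^1_r\to H^{-1}_r$ is Fredholm of index zero, with the same kernel as in $H^1$.

Let $w_{\bj,\bk}=(\varphi_{\bj,\bk},\varphi_{\bk,\bj})$. The part of $(R,\bar R)$ which is linear in $\varphi-\phi$ is
\[
\sum_{(\bj,\bk)\neq0}T\big((\bj-\bk)\cdot\lambda\big)w_{\bj,\bk}\,z^\bj\bar z^\bk.
\]
The rest comes from the Taylor expansion of $f$ at $\phi$. We cancel the subthreshold monomials by induction on the degree. The equations for $(\bj,\bk)$ and $(\bk,\bj)$ are equivalent. Each has the form $T(\nu)w_{\bj,\bk}=(\text{source})$, with $\nu=(\bj-\bk)\cdot\mu$, and there are three cases.
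\begin{itemize}
\item If $\bj=\bk$, the equation reduces to one for $L^+$, which is invertible.
\item If $\bj-\bk$ is the $l$-th unit vector and $\bk\neq0$, the source contains $-T'(\mu_l)\xi_l$ times the coefficient of $|z^\bk|^2$ in $\lambda_l$. This coefficient has not appeared before. By \eqref{krein} we can choose it so that the equation is solvable, and we take the solution orthogonal to $\xi_l$.
\item Apart from these cases and their conjugates, $T(\nu)$ is invertible by (H2) and Lemma~\ref{modes}.
\end{itemize}
For $\bk=0$ the equation is \eqref{rec}. Only finitely many open conditions are used, so the construction persists for $\om$ near $\om_0$.

Call $s=(\bj+\bk)\cdot\mu$ the weight of the monomial. By induction, $\varphi_{\bj,\bk}\in H^1_r$ for some $r>\kappa-Ks$ when $s>0$. Indeed, the linear terms of the source involve coefficients of smaller weight. The nonlinear terms are $O(e^{-(p\kappa-Ks)|x|})$. Finally $|\nu|\leq s$, so \eqref{concave} applies. The inequalities are strict, which gives the smooth dependence on $\om$. We have shown in particular that
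\begin{equation}\label{decay}
|\varphi_{\bj,\bk}|\lesssim\phi\,e^{Ks|x|},\qquad|G_\bn|\lesssim e^{-(p\kappa-K\bn\cdot\mu)|x|}.
\end{equation}

\emph{Step 2: the remainder.} The linear terms that are left are monomials which are not subthreshold. Those which are not minimal are $O(|z|\Zc)$. It remains to estimate the difference $\mathcal R$ between $f(\varphi)$ and the sum of its subthreshold and minimal Taylor terms.

Set $Z_l=z_le^{K\mu_l|x|}$ and $h=\max_l|Z_l|^{1/\mu_l}=h_0e^{K|x|}$. By \eqref{decay}, $\varphi=\phi(1+\Pi)$. Here $\Pi$ is a polynomial in $(Z,\bar Z)$ without constant term, whose coefficients are bounded in $x$. Also $f(\varphi)=\phi^pf(1+\Pi)$. Fix a small $c_0>0$.

Where $h\leq c_0$, the Taylor series converges, and every omitted monomial is a strict multiple of a minimal one. We have $\phi^p|Z^\bn|\lesssim|z^\bn|e^{-\kappa|x|}$ for minimal $\bn$, because $p\geq3$ and $K\bn\cdot\mu<2\kappa$. Moreover $|Z|\lesssim|Z|^{1/2}\leq|z|^{1/2}e^{\kappa|x|/2}$. Hence
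\[
|\mathcal R|\lesssim\phi^p|Z|\sum_{\bn\text{ minimal}}|Z^\bn|\lesssim|z|^{1/2}\Zc\,e^{-\kappa|x|/2}.
\]
To treat the region $h\geq c_0$, choose $\Lambda'<\Lambda$ larger than all subthreshold weights and such that $p\Lambda'>\frac52\Lambda$. There $f(1+\Pi)$ and all the retained Taylor terms are $O(h^{p\Lambda'})$. So
\[
|\mathcal R|\lesssim\phi^ph^{p\Lambda'}\lesssim h_0^{5\Lambda/2}e^{-pK(\Lambda-\Lambda')|x|}.
\]
For each $l$, some pure power of $z_l$ is minimal, and its weight is less than $2\Lambda$. Hence $h_0^{2\Lambda}\leq\Zc$. Since $h_0^{\Lambda/2}\leq|z|^{1/2}$, this proves \eqref{R}.
\end{proof}

\subsection{Non-vanishing at every order}

Our last hypothesis is the Fermi golden rule.

\begin{itemize}
\item[(H3)] For every minimal $\bn$ there is a bounded real solution $\Psi$ of $T(\bn\cdot\mu)\Psi=0$ on $\R$ such that $\int G_\bn\cdot\Psi\neq0$.
\end{itemize}

\begin{proposition}\label{fgr}
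Condition \textnormal{(H3)} holds almost everywhere in $\Sc\cap\{\om>0\}$.
\end{proposition}

\begin{proof}
Fix $\bn=(n_1,n_2)$ with $n=n_1+n_2\geq2$, and write $\nu=\bn\cdot\mu$. We work on $(0,\infty)$. A function attached to an index $\bn'$ satisfies the first condition in \eqref{bc} if $n_1'$ is odd, and the second one, at frequency $\bn'\cdot\mu$, if $n_1'$ is even. The dot product is bilinear.

\emph{Step 1: an analytic coefficient.} Let $\Psi_1,\Psi_2$ be a basis of the solutions of $T(\nu)\Psi=0$ satisfying the boundary condition attached to $\bn$. The Wronskian $\Wc(\Psi,J)=\Psi'\cdot J-\Psi\cdot J'$ is constant in $x$. We define
\[
\Psi=\Wc(\Psi_2,J)\Psi_1-\Wc(\Psi_1,J)\Psi_2,\qquad\Gamma=\int_0^\infty G_\bn\cdot\Psi.
\]
A change of the basis, or of the normalization of the modes, multiplies $\Gamma$ by a non-zero factor.

The identity $\Wc(\Psi,J)=0$ gives, for large $x$,
\[
\Psi_-'=-k_-\Psi_-+O(V)(|\Psi|+|\Psi_+'|),\qquad\text{while}\qquad\Psi_+''=k_+^2\Psi_++O(V)|\Psi|.
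\]
By Gronwall's lemma, $\Psi$ is bounded if $\nu>\Lambda$. For every real $\nu>0$ and every $\ep>0$, we also have $|\Psi|\lesssim e^{(\kappa+\ep)x}$, uniformly for nearby complex values of the parameters. On the other hand, suppose that all $\bn'<\bn$ are subthreshold. Then $\nu<2\Lambda$, and by \eqref{decay} the source $G_\bn$ decays at a rate larger than $\kappa$. So the integral $\Gamma$ converges and is analytic in the parameters and $k_-$, as long as the problems \eqref{rec} with $\bn'<\bn$ are uniquely solvable. This remains true when $\nu\leq\Lambda$.

If $\bn$ is minimal and $\Gamma\neq0$, the real or the imaginary part of $\Psi$, extended by parity, is as required in (H3). Each point satisfying (H2) at which $\bn$ is minimal is the centre of a ball on which $\Gamma$ is real-analytic. Countably many such balls cover these points. It thus suffices to show that $\Gamma$ cannot vanish identically on such a ball. Suppose that it does.

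\emph{Step 2: continuation to a Dirichlet wall.} If $n_2>0$, we regard $\mu_2$ as an independent variable, and we take $(\om,\tau,\mu_2)$ as base variables. If $n_2=0$, the base variables are $(\om,\tau)$. If $n_1>0$, then $\mu_1$ is the function $\mu_1(\om,\tau)$ of Lemma~\ref{modes}.

Let $\tau_*>0$ be small, to be fixed in Step 3. Starting from the centre of the ball, we decrease $\tau$ and $\mu_2$ until they are very small. We then decrease $\om$ to $0$, and move to the point
\[
\mathbf o:\qquad\om=0,\quad\tau=\tau_*,\quad\mu_2=\mu_1(0,\tau_*).
\]
By Lemma~\ref{modes}, all $\bn'<\bn$ remain subthreshold along this path. The number $k_-(\nu)$ vanishes at most once, at a point where $\nu$ has non-zero derivative. Near that point we use $k_-$ as a coordinate in place of $\nu$. A thin complex neighbourhood of the path is then a connected complex manifold $\mathcal B$ on which $k_-$ is holomorphic.

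Let $\alpha$ vary in the Riemann sphere $\hat\C$. The second condition in \eqref{bc} is holomorphic at $\alpha=\infty$, where it becomes $w(0)=0$. If $n_2=0$, put $\Vc=\mathcal B\times\hat\C$. If $n_2>0$, let $\Vc\subset\mathcal B\times\hat\C$ be the hypersurface $P=0$. Here $P$ is taken at the frequency $\mu_2$ and homogenized to degree two in $\alpha$.

Let $\Vc'\subset\Vc$ be the set where the even mode is not simple (if $n_2>0$), or where one of the problems \eqref{rec} with $\bn'<\bn$ is not uniquely solvable. It is an analytic subset. By Step 1, $\Gamma$ is holomorphic on $\Vc\setminus\Vc'$, up to the local normalizations. A complexification of a small part of our ball is an open subset of an irreducible component $\Vc_0$ of $\Vc$. By the identity theorem, $\Gamma=0$ on $\Vc_0\setminus\Vc'$.

We claim that $(\mathbf o,\infty)\in\Vc_0$. This is clear if $n_2=0$. If $n_2>0$, the projection $\Vc_0\to\mathcal B$ is proper, so its image is an analytic set by Remmert's theorem. By \eqref{twice}, $\mu_2$ is not constant in $\alpha$ on the ball, so this image has interior points. It is therefore all of $\mathcal B$. By Lemma~\ref{wall}, the only point of $\Vc$ above $\mathbf o$ is $\alpha=\infty$. The claim follows.

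\emph{Step 3: evaluation at the wall.} At $(\mathbf o,\infty)$ we have $\kappa=1$, all boundary conditions are of Dirichlet type, and \eqref{Tab} is diagonal. Write $\mu_*=\mu_1(0,\tau_*)$. By the proof of Lemma~\ref{modes}, the only Dirichlet eigenvalue of $L^\pm$ below $1$ is the eigenvalue $\mu_*^2$ of $L^+$. Let $\psi>0$ be its eigenfunction, normalized in $L^2(0,\infty)$. If $n\mu_*<1$, then $(\mathbf o,\infty)\notin\Vc'$. So Step 2 gives $\Gamma=0$ at this point.

Both modes are now equal to $(\psi,\psi)$. By uniqueness, the solution of \eqref{rec} is read from the series $\sum_ju_j(z_1+z_2)^j(1,1)$, where $u_0=\phi$, $u_1=\psi$ and, for $j\geq2$,
\[
(L^+-j^2\mu_*^2)u_j=g_j,\qquad u_j(0)=0,\qquad g_j=\text{coefficient of $\zeta^j$ in }\Big(\sum_{i<j}u_i\zeta^i\Big)^p.
\]
Thus $G_\bn=\binom n{n_1}g_n(1,1)$. We take $\Psi_1=\psi^+(1,1)$ and $\Psi_2=\psi^-(1,-1)$, where $L^\pm\psi^\pm=\nu^2\psi^\pm$, $\psi^\pm(0)=0$ and $(\psi^\pm)'(0)=1$. The function $J_+-J_-$ is a non-zero decaying solution of $L^-b=\nu^2b$. So $\Wc(\Psi_2,J)=(J_+-J_-)(0)\neq0$, by \eqref{Lminus}. Since $G_\bn\cdot\Psi_2=0$, we find that $\Gamma$ is a non-zero multiple of $\int_0^\infty g_n\psi^+$.

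Now let $\tau_*\to0$, so that $\mu_*\to0$. Put $r=1-\frac1{2n}$. Then $\phi$ tends to the free soliton $\phi^0$, and $\psi$ tends in $H^1_r$ to a positive multiple $\psi^0$ of $-(\phi^0)'$. Since $L^+\geq1$ on $\psi^\perp$, we have for $2\leq j\leq n$
\[
(L^+-j^2\mu_*^2)^{-1}g=-\frac{\ps{g,\psi}}{(j^2-1)\mu_*^2}\,\psi+O(\|e^{rx}g\|_{L^2})\quad\text{in }H^1_r.
\]
The weighted bound follows from the $L^2$ bound and the decay of $V$. Let $c=\frac{p(p-1)}2\int_0^\infty\phi^{p-2}\psi^3$, which has a positive limit. By induction on $j$,
\[
u_j=\Big(-\frac c{\mu_*^2}\Big)^{j-1}\big(a_j\psi+o(1)\big)\ \text{ in }H^1_r,\qquad a_1=1,\qquad a_j=\frac1{j^2-1}\sum_{i=1}^{j-1}a_ia_{j-i}>0.
\]
Indeed, the quadratic terms of $g_j$ are of order $\mu_*^{-2(j-2)}$, while those of higher degree are $O(\mu_*^{-2(j-3)})$. For the same reason,
\[
\Big(-\frac c{\mu_*^2}\Big)^{2-n}g_n\longrightarrow\frac{p(p-1)}2\,(\phi^0)^{p-2}(\psi^0)^2\sum_{i=1}^{n-1}a_ia_{n-i},
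\]
and the left side is $O(e^{-2x})$ uniformly. Finally, $|\psi^+|\lesssim e^x$, and $\psi^+$ converges pointwise to the positive function $\psi^0/(\psi^0)'(0)$. By dominated convergence, $\int_0^\infty g_n\psi^+\neq0$ for small $\tau_*$. This contradicts $\Gamma=0$.
\end{proof}

\section{Asymptotic stability of standing waves}\label{stab.sec}

In view of Propositions~\ref{generic} and~\ref{fgr}, Theorem~\ref{main} is a consequence of the following criterion.

\begin{theorem}\label{criterion}
Let $p\geq3$, and let $(\alpha,\gamma,\om_0)\in\Sc$, with $\om_0>0$, satisfy \textnormal{(H1)--(H3)}. Then $e^{i\om_0t}\Phi_{\om_0}$ is asymptotically stable.
\end{theorem}

In this section $\Hc$, $\Xc$, $T$ and $\mu$ are taken at $\om_0$. We fix a large number $A$, and then a small number $\ep\leq A^{-4}$. Implicit constants depend on neither of them. Until Section~\ref{end.sec}, we consider a strong solution.

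\subsection{Modulation}

The tangent space to the family $e^{i\theta}\Phi[\om,z]$ at $\Phi_{\om_0}$ is $\Xc$, on which $\Omega$ is non-degenerate. Let $U(0)$ be close enough to $\Phi_{\om_0}$. By orbital stability and the implicit function theorem, $U$ is global and
\[
U=e^{i\theta}(\Phi[\om,z]+\eta),\qquad\Omega(\eta,\Xc)=0,\qquad\|\eta\|_\HH+|z|+|\om-\om_0|\leq\ep.
\]
The parameters $(\theta,\om,z)$ are locally smooth functions of $U$. Set
\[
M=i(\dot\theta-\om)\Phi+\dot\om\,\partial_\om\Phi+d_z\Phi\,(\dot z-i\lambda z),\qquad\Mc=|\dot\theta-\om|+|\dot\om|+|\dot z-i\lambda z|,
\]
where $\lambda z=(\lambda_1z_1,\lambda_2z_2)$. In the norm of $e^{-2\rho|x|}\HH$, the vector $M$ is $O(\ep\Mc)$-close to an element of $\Xc$ of size comparable to $\Mc$. By \eqref{profile-eq},
\begin{equation}\label{eta1}
\Jc\dot\eta=E'(\eta)+\dot\theta\,Q'(\eta)-\Jc M+(R-N,0),\qquad N=f(\varphi+\eta_1)-f(\varphi)-f(\eta_1).
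\end{equation}
Since $f'$ is locally Lipschitz, $|N|\lesssim|\varphi||\eta_1|$. We can also write the equation as
\begin{equation}\label{eta2}
\Jc\dot\eta=\Hc\eta-\Jc M+(R,0)+\mathcal E,\qquad\mathcal E=(\dot\theta-\om_0)Q'(\eta)+(O(\ep|\eta_1|),0).
\end{equation}

Let $e_A=e^{-|x|/A}$, and define
\[
\Nc^2=\|(e_A\eta_1)'\|_{L^2}^2+\|\ps x^{-1}e_A\eta_1\|_{L^2}^2+\|\ps x^{-1}e_A\eta_2\|_{L^2}^2,\qquad\Lc=\|e^{-\rho|x|}\eta_1\|_{L^2}.
\]
We shall use the elementary bounds $\Nc\lesssim\ep$ and
\begin{equation}\label{norms}
\|\ps xe^{-\rho|x|}\eta\|_\HH+\|\eta_1'\|_{L^2(|x|<2A)}+A^{-1}\|\eta\|_{L^2(|x|<2A)}\lesssim\Nc.
\end{equation}
Pair \eqref{eta2} with $X\in\Xc$. We have $\Omega(\dot\eta,X)=0$, and $\ps{\Hc\eta,X}=0$ because $\Hc\Xc\subset\Jc\Xc$. This gives $\Mc\lesssim\Zc+(\ep+\Mc)\Nc$, and so
\begin{equation}\label{mod}
\Mc\lesssim\Zc+\ep\Nc.
\end{equation}

\subsection{Space-time estimates}

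Let $\chi$ be a smooth even function with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\chi_A=\chi(\cdot/A)$. Below, $\|\cdot\|_{t}$ denotes the norm of $L^2(0,t)$ in time, for an arbitrary $t\geq2$.

\begin{lemma}\label{virial}
We have $\|\Nc\|_t^2\lesssim A\ep^2+\|\Lc\|_t^2+\|\Zc\|_t^2$.
\end{lemma}

\begin{proof}
For $x\neq0$, equation \eqref{eta1} reads
\[
(\partial_t+i\dot\theta)\eta_1=\eta_2-M_1,\qquad(\partial_t+i\dot\theta)\eta_2=\eta_1''-\eta_1+f(\eta_1)+N-R-M_2.
\]
Let $I=\Re\int(\Theta\bar\eta_1'+\psi\bar\eta_1)\eta_2$. Here $\Theta$ and $\psi$ are real, $\Theta(0)=0$, $|\Theta'|+|\psi|\lesssim1$, and $\psi$ vanishes near $0$. These conditions remove all boundary terms at the defect. Using \eqref{norms} and \eqref{mod},
\begin{align*}
-\dot I={}&\int\Big(\frac{\Theta'}2+\psi\Big)|\eta_1'|^2+\int\Big(\frac{\Theta'}2-\psi\Big)(|\eta_2|^2-|\eta_1|^2)-\frac12\int\psi''|\eta_1|^2\\
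&+\int\Big(\frac{\Theta'}{p+1}-\psi\Big)|\eta_1|^{p+1}+O\big(\Nc(\Lc+\Zc+\ep\Nc)\big).
\end{align*}

First take $\Theta'=e_A^2$ and $\psi=\frac12(1-\chi)e_A^2$. Call the functional $I_1$, and let $g=e_A\eta_1$. We have
\[
e_A^2|\eta_1'|^2=|g'|^2+A^{-1}\operatorname{sgn}(x)(|g|^2)'+A^{-2}|g|^2,\qquad\tfrac12\psi''=A^{-2}e_A^2\ \text{ for }|x|\geq2.
\]
Also $|g(0)|^2\lesssim\|g'\|^2+\Lc^2$. So the first three integrals add up to at least $\frac14\|g'\|^2-C\Lc^2$. For the fourth we argue as in \cite{KMM}. Integration by parts on each half-line gives
\[
\int e_A^2|\eta_1|^{p+1}=\int e_A^{1-p}|g|^{p+1}\lesssim A\int e_A^{1-p}|g|^p|g'|\lesssim A\ep^{\frac{p-1}2}\Big(\int e_A^2|\eta_1|^{p+1}\Big)^{1/2}\|g'\|.
\]
This integral is therefore $O(A^2\ep^{p-1}\|g'\|^2)$, and it can be absorbed.

Next take $\Theta'=\ps x^{-2}e_A^2$ and $\psi=0$, and call the functional $I_2$. The four integrals add up to at least $\frac12\|\ps x^{-1}e_A\eta_2\|^2-\frac12\|\ps x^{-1}g\|^2$. Hardy's inequality gives $\|\ps x^{-1}g\|\lesssim\|g'\|+\Lc$. Hence, for suitable small constants $c,c'>0$,
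\[
-\frac d{dt}(I_1+cI_2)\geq c'\Nc^2-C(\Lc^2+\Zc^2).
\]
We integrate in time and use $|I_1|+|I_2|\lesssim A\ep^2$.
\end{proof}

Multiplying \eqref{eta2} by $\chi_A$, we obtain
\begin{equation}\label{cut}
\Jc\partial_t(\chi_A\eta)=\Hc(\chi_A\eta)+\chi_A\big((R,0)-\Jc M\big)+\tilde F,\qquad\tilde F=\chi_A\mathcal E+(2\chi_A'\eta_1'+\chi_A''\eta_1,0).
\end{equation}
Recall that $\varsigma\leq\ps x$, and that $\varsigma\leq A^{1/2}$ for $|x|\leq2A$. By \eqref{norms} and \eqref{mod},
\begin{equation}\label{F}
\big\|\chi_A((R,0)-\Jc M)\big\|_*\lesssim\Zc+\ep\Nc,\qquad\|\tilde F\|_*\lesssim(\ep A^{3/2}+A^{-1/2})\Nc\lesssim A^{-1/2}\Nc.
\end{equation}

\begin{lemma}\label{local}
We have $\|\Lc\|_t^2\lesssim A\ep^2+A^{-1}\|\Nc\|_t^2+\|\Zc\|_t^2$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{smoothing} to $Y=\vartheta\chi_A\eta$. Here $\vartheta$ is a function of time, supported in $[0,t]$, equal to $1$ on $[1,t-1]$, with $|\vartheta|+|\dot\vartheta|\lesssim1$. The term $\dot\vartheta\Jc\chi_A\eta$ and the two end intervals contribute $O(A\ep^2)$. The other source terms are bounded in \eqref{F}. Finally, since $\Omega(\eta,X_j)=0$, the exponential decay of $X_j$ gives
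\[
|\Omega(\chi_A\eta,X_j)|+\|e^{-\rho|x|}(1-\chi_A)\eta_1\|_{L^2}\lesssim A^{-1/2}\Nc.\qedhere
\]
\end{proof}

\begin{lemma}\label{damping}
We have $\|\Zc\|_t^2\lesssim A\ep^2+A^{-1}\|\Nc\|_t^2$.
\end{lemma}

\begin{proof}
Let $\bn$ be minimal, let $\nu=\bn\cdot\mu$, and let $\Psi$ be given by (H3). Set
\[
I_\bn=\Omega\big(\chi_A\eta,\Xi_\nu(\Psi,z^\bn)\big)=O(A\ep^2).
\]
By \eqref{cut} and \eqref{HXi},
\[
\dot I_\bn=\big\langle\chi_A((R,0)-\Jc M)+\tilde F,\ \Xi_\nu(\Psi,z^\bn)\big\rangle+\Omega\Big(\chi_A\eta,\Xi_\nu\big(\Psi,\tfrac d{dt}z^\bn-i\nu z^\bn\big)\Big).
\]
A minimal monomial has degree at least two, and $\lambda-\mu=O(\ep)$. So, if $\bj+\bk$ is minimal,
\begin{equation}\label{osc}
\frac d{dt}(z^\bj\bar z^\bk)=i\,(\bj-\bk)\cdot\mu\;z^\bj\bar z^\bk+O\big(\ep(\Zc+\Mc)\big).
\end{equation}
The last term of $\dot I_\bn$ is thus $O(\ep A^{3/2}\Nc(\Zc+\Mc))$. By \eqref{F}, the term containing $\tilde F$ is $O(A^{-1/2}\Nc\Zc)$. By \eqref{orth}, the term containing $M$ is $O((\ep+e^{-\rho A})\Mc\Zc)$. We use \eqref{R} for the remaining term, with its coefficients frozen at $\om_0$. This gives
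\[
\dot I_\bn=\Re\sum_{\bj+\bk\text{ minimal}}z^\bj\bar z^\bk\int R_{\bj,\bk}\,(\bar z^\bn\Psi_++z^\bn\Psi_-)+O(\mathcal K),
\]
where $\mathcal K=A^{-1/2}\Nc\Zc+A^{-1}(\Nc^2+\Zc^2)$.

The monomials in this sum have frequencies $(\bj-\bk\mp\bn)\cdot\mu$. By (H2) and minimality, the frequency vanishes only for $(\bj,\bk)=(\bn,0)$ in the first term, and for $(\bj,\bk)=(0,\bn)$ in the second. These two terms add up to $-|z^\bn|^2\int G_\bn\cdot\Psi$. By \eqref{osc}, every other term is the time derivative of a quantity of size $O(\ep^2)$, up to $O(\mathcal K)$. Integrating, we get from (H3)
\[
\|z^\bn\|_t^2\lesssim A\ep^2+\int_0^t\mathcal K.
\]
We sum over $\bn$ and absorb the terms in $\Zc$ by Young's inequality.
\end{proof}

\subsection{Convergence}\label{end.sec}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Lemmas~\ref{virial}, \ref{local} and \ref{damping} give $\|\Nc\|_t^2\lesssim A\ep^2+A^{-1}\|\Nc\|_t^2$. For $A$ large, we conclude that
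\begin{equation}\label{L2}
\int_0^\infty(\Nc^2+\Zc^2)\,dt\lesssim A\ep^2.
\end{equation}
We have $\frac d{dt}Q(\eta)=\ps{\Jc\dot\eta,i\eta}$. By phase invariance, the first two terms on the right of \eqref{eta1} do not contribute to this expression. Hence
\begin{equation}\label{Qeta}
|Q(\eta(t))-Q(\eta(s))|\lesssim\int_s^t(\Nc^2+\Zc^2).
\end{equation}
Moreover, the following functions are Lipschitz in time, uniformly among the solutions considered:
\begin{itemize}
\item the amplitude $z$, by \eqref{mod};
\item $\ps{\eta_1,\psi}$ and $\ps{\eta_2,\psi}$ for fixed $\psi\in C_c^\infty(\R\setminus\{0\})$, by \eqref{eta1};
\item for fixed $L>0$, the local energy $E_L(U)$, obtained by inserting $\chi_L$ in the integral defining $E$. Its derivative is $-\Re\int\chi_L'u'\bar v$.
\end{itemize}
By the density of $\DD$ and continuous dependence, these facts, \eqref{L2} and \eqref{Qeta} extend to all data in $\HH$ close enough to $\Phi_{\om_0}$.

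A Lipschitz function on $[0,\infty)$ with an integrable power tends to $0$. Since $\Zc$ contains a pure power of each $|z_l|$, we get $z(t)\to0$. In the same way $\ps{\eta_1,\psi}$ and $\ps{\eta_2,\psi}$ tend to $0$. As $\eta$ is bounded in $\HH$, it converges weakly to $0$, and $\eta_1\to0$ locally uniformly.

By \eqref{Qeta}, $Q(\eta(t))$ has a limit. Conservation of charge gives
\[
Q(U(0))=Q(\Phi[\om,z])+\ps{Q'(\Phi[\om,z]),\eta}+Q(\eta)=q(\om)+Q(\eta)+o(1).
\]
So $q(\om(t))$ converges. Since $q'>0$ near $\om_0$, the frequency $\om(t)$ converges to some $\om_+$ with $|\om_+-\om_0|\leq\ep$. It follows that
\[
E_L(U(t))-E_L(\Phi_{\om_+})=\frac12\int\chi_L(|\eta_1'|^2+|\eta_2|^2)+o(1).
\]
The left side is Lipschitz in time. The integral on the right is non-negative, and it is integrable in time by \eqref{L2}. Hence both tend to $0$. Thus $\eta\to0$ in $H^1(-L,L)\times L^2(-L,L)$ for every $L$, while $\Phi[\om,z]\to\Phi_{\om_+}$ in $\HH$. As $\ep$ can be taken arbitrarily small, this is the property required in Definition~\ref{def-as}.
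\end{proof}

\end{document}
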